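\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Lookup Conjecture for symmetric Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Carrell--Peterson criterion decides whether a Schubert variety $X_w$ is rationally smooth at $x$ from the Bruhat graph degrees of all elements of $[x,w]$. The Lookup Conjecture of Boe and Graham \cite{BG} asserts that the degrees of $x$ and its upper neighbors suffice. Gaetz and Gao \cite{GG} recently proved this in finite type and in affine type $A$, and reduced the Kac--Moody case to rank three.

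We prove the conjecture for every Kac--Moody group with a symmetric generalized Cartan matrix, including those of indefinite type. The main step is a proof for all Coxeter groups of rank three with a label $\infty$. When the finite labels of such a group are at most $3$, the degree of $x$ alone decides rational smoothness.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A complex variety $X$ of dimension $d$ is \emph{rationally smooth} at a point if, for all $y$ near that point, the local cohomology $H^*(X,X\setminus\{y\};\mathbb Q)$ agrees with that of $\mathbb C^d$. For Schubert varieties this property is equivalent to the triviality of a Kazhdan--Lusztig polynomial, and it can be detected by counting torus-invariant curves.

Let $G$ be a complex Kac--Moody group with Borel subgroup $B$ and Weyl group $W$, and let $T\subseteq W$ be the set of reflections. The torus-fixed points of the \emph{Schubert variety} $X_w=\overline{BwB/B}$ are indexed by the Bruhat interval $[e,w]$. Its invariant curves are the edges $\{x,xt\}$, $t\in T$, of the \emph{Bruhat graph} on this interval. For $x\le w$ in any Coxeter group, put
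\[
U_w(x)=\{t\in T\mid x<xt\le w\},\qquad N_w(x)=\{x\}\cup\{xt\mid t\in U_w(x)\},
\]
and define the \emph{defect} of $x$ by
\[
\delta_w(x)=|U_w(x)|-\ell(w)+\ell(x).
\]
This is the degree of $x$ in the Bruhat graph on $[e,w]$, minus $\ell(w)$.

\begin{theorem}[Carrell and Peterson; Dyer; Kumar \cite{Carrell,Dyer-nil,Kumar}]\label{thm:CP}
In every Coxeter group, Deodhar's inequality $\delta_w(x)\ge 0$ holds for all $x\le w$. For a Kac--Moody group, $X_w$ is rationally smooth at $x$ if and only if $\delta_w$ vanishes on $[x,w]$.
\end{theorem}

In type $A$ the single condition $\delta_w(x)=0$ is enough \cite{Deodhar}, but this fails in other types. Boe and Graham \cite{BG} proposed the following replacement for finite Weyl groups. Its study in infinite type was begun by Graham and Li \cite{GL}.

\begin{conj}[Lookup Conjecture]\label{conj:lookup}
Let $x\le w$ in $W$. If $\delta_w$ vanishes on $N_w(x)$, then it vanishes on $[x,w]$.
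\end{conj}

Boe and Graham verified finite types of small rank \cite{BG} and later settled type $\widetilde A_2$ \cite{BG-affine}. Gaetz and Gao used these as base cases for a general reduction. Below, the rank of a reflection subgroup is its rank as a Coxeter group.

\begin{theorem}[Gaetz and Gao {\cite[Theorem 1.2, Corollaries 1.3 and 1.4]{GG}}]\label{thm:GG}
Let $W$ be the Weyl group of a Kac--Moody group. If the Lookup Conjecture holds in every reflection subgroup of $W$ of rank three, then it holds in $W$. It holds for finite Weyl groups and in type $\widetilde A_n$.
\end{theorem}

The same base cases cover the other simply laced affine types. They do not reach indefinite type, because an irreducible Coxeter group which is neither finite nor affine has a reflection subgroup of rank three with all labels $\infty$ \cite[Proposition 6.4]{DHR}. Our main result settles the conjecture for a class containing all symmetric Kac--Moody groups, such as $E_n$ for every $n\geq 10$.

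\begin{theorem}\label{thm:main}
Let $W$ be the Weyl group of a Kac--Moody group $G$. Suppose that every irreducible standard parabolic subgroup of $W$ with no label $\infty$ is finite or simply laced. Then $X_w$ is rationally smooth at $x$ if and only if $\delta_w$ vanishes on $N_w(x)$.

In particular, the Lookup Conjecture holds whenever the generalized Cartan matrix of $G$ is symmetric, and it holds for all right-angled Coxeter groups.
\end{theorem}

Theorem \ref{thm:main} rests on the following result, which needs no crystallographic hypothesis.

\begin{theorem}\label{thm:rank-three}
Let $W$ be a Coxeter group of rank three with at least one label $\infty$. For $x\le w$, these conditions are equivalent:
\begin{enumerate}[label=L.\arabic*]
\item\label{L:interval} $\delta_w$ vanishes on $[x,w]$;
\item\label{L:neighbors} $\delta_w$ vanishes on $N_w(x)$.
\end{enumerate}
If all labels lie in $\{2,3,\infty\}$, they are also equivalent to:
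\begin{enumerate}[label=L.\arabic*,start=3]
\item\label{L:point} $\delta_w(x)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove the conjecture for all Kac--Moody groups. Theorems \ref{thm:GG} and \ref{thm:rank-three} reduce that statement to thirteen triangle groups, which are listed in Section \ref{sec:discussion}.
\end{remark}

To prove Theorem \ref{thm:rank-three} we cut a reduced word for $w$ into dihedral blocks. We then compare $w$ with two shorter elements, obtained roughly by deleting the first block and by deleting the second. Neither deletion increases the defect (Proposition \ref{prop:comparison}), so both shorter elements inherit condition (\ref{L:neighbors}). The two inequalities are proved together: the one for deleting the first block of a tail of $w$ supplies the edges needed to prove both for $w$.

Section \ref{sec:background} collects the facts about cosets that we use and derives a formula for the defect of a product. Section \ref{sec:proof} proves Theorem \ref{thm:rank-three} and then, in its last subsection, Theorem \ref{thm:main}. Section \ref{sec:discussion} gives examples marking the limits of the argument.

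\section{Background and definitions}\label{sec:background}

Let $(W,S)$ be a Coxeter system of finite rank; our reference for standard facts is \cite{BB}. The \emph{labels} of $W$ are the orders $m(s,s')$ of $ss'$ for distinct $s,s'\in S$, and $W$ is \emph{simply laced} if they lie in $\{2,3\}$. A product $uv$ is \emph{length-additive} if $\ell(uv)=\ell(u)+\ell(v)$. The \emph{Demazure product} $*$ is the associative product on $W$ with $s*u=\max(u,su)$ for $s\in S$. The subword and lifting properties give
\[
[e,u]\,[e,v]=[e,u*v].
\]
In particular, if $su<u$ then $[e,u]$ is stable under left multiplication by $s$.

\subsection{Parabolic cosets}

Let $J\subseteq S$, and let $C=W_Ju$ be a coset of the parabolic subgroup $W_J$, with minimal element $u_C$. The map $m\mapsto mu_C$ is a poset isomorphism $W_J\to C$, and these products are length-additive. We call $m$ the \emph{$J$-part} of $mu_C$. The map $u\mapsto u_C$ preserves Bruhat order.

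For $t\in T$ the set $Ct$ is again a coset of $W_J$. We call $t$ \emph{outer} for $C$, or for an element of $C$, if $Ct\ne C$. In that case
\begin{equation}\label{eq:direction}
\text{either $ut>u$ for all $u\in C$, or $ut<u$ for all $u\in C$.}
\end{equation}
Indeed, if $\beta$ is the positive root of $t$, then $u\beta$ is not a root of $W_J$, and $W_J$ preserves the signs of such roots.

The next fact is known; we give a proof for completeness.

\begin{prop}[See \cite{Marietti,OR}]\label{prop:maximum}
If $C\cap[e,w]$ is nonempty, then it has a unique maximal element.
\end{prop}

\begin{proof}
We induct on $\ell(w)$, the case $w=e$ being clear. Write $w=w's$ with $s\in S$ and $w'<w$. Then
\[
C\cap[e,w]=(C\cap[e,w'])\cup(Cs\cap[e,w'])s.
\]
If $Cs\ne C$, then one of the two sets on the right contains the other by \eqref{eq:direction}. Right multiplication by $s$ is a poset isomorphism $Cs\to C$, so induction applies. If $Cs=C$, then $u_Cs=s'u_C$ for some $s'\in J$. By induction $C\cap[e,w']=[e,m]u_C$ for some $m$, and the union is $[e,m*s']u_C$.
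\end{proof}

\subsection{Dihedral reflection subgroups}

We recall some results of Dyer \cite{Dyer-subgroups,Dyer-graph}. Any two distinct reflections lie in a unique maximal dihedral reflection subgroup, and $W_J$ is such a subgroup when $|J|=2$. If $M$ is maximal dihedral, then the directed Bruhat graph on a coset $Mu$ is isomorphic to that of $M$. For $u\le w$, this identifies $Mu\cap[e,w]$ with a finite order ideal $I$ of $M$. Let $\deg_M(u)$ be the degree of $u$ in the Bruhat graph on $Mu\cap[e,w]$.

There are two possibilities for $I$. If it has one maximal element, of length $n$, then all its vertices have degree $n$. Otherwise it has two maximal elements of the same length $n$. Then a vertex of length $i$ has degree $n$ if $i\equiv n\pmod 2$, and degree $n+1$ if not.

\begin{prop}[Gaetz and Gao {\cite[Proposition 3.3]{GG}}]\label{prop:planes}
In any Coxeter group, let $\tau\in T$ and $u,\tau u\le w$, with $\delta_w(u)=0$. Then $\deg_M(\tau u)-\deg_M(u)\in\{0,1\}$ for each maximal dihedral reflection subgroup $M$ containing $\tau$, and $\delta_w(\tau u)$ is the sum of these differences.
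\end{prop}

This will allow us to ignore the edges within a parabolic coset.

\begin{lemma}\label{lem:outer-suffice}
Let $|J|=2$, and let $u\le w$ with $\delta_w(u)=0$. If $\delta_w(ut)=0$ for all outer $t\in U_w(u)$, then $\delta_w$ vanishes on $N_w(u)$.
\end{lemma}

\begin{proof}
Suppose that $\tau u\in N_w(u)$ has positive defect. By Proposition \ref{prop:planes}, some $M\ni\tau$ has $\deg_M(\tau u)=\deg_M(u)+1$. The corresponding ideal $I$ then has two maximal elements, of length $n$, and the length $i$ of $u$ in $I$ satisfies $i\equiv n\pmod 2$. Every neighbor of $u$ in $I$ has degree $n+1$, so has positive defect by Proposition \ref{prop:planes}.

The number $n-i$ of upper neighbors of $u$ in $I$ is even and positive. Choose two of them, $\tau_1u$ and $\tau_2u$. By hypothesis both lie in $W_Ju$, so $\tau_1,\tau_2\in W_J$ and $M=W_J$. This contradicts Proposition \ref{prop:maximum}.
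\end{proof}

\subsection{Fibers}\label{sub:fibers}

Fix $J=\{a,b\}\subseteq S$ and a length-additive product $w=gv$ with $g\in W_J$. A coset $C$ of $W_J$ meets $[e,w]$ if and only if it meets $[e,v]$, and we consider only these cosets. By Proposition \ref{prop:maximum} there is $m_C\in W_J$ with
\[
A_C:=C\cap[e,v]=[e,m_C]u_C,\qquad C\cap[e,w]=[e,g*m_C]u_C.
\]
Put
\[
f(C)=\ell(g)+\ell(m_C)-\ell(g*m_C).
\]

\begin{defin}
The \emph{fiber} of $u\in C\cap[e,w]$ is the nonempty set
\[
F(u)=\{\phi\in A_C\mid u\phi^{-1}\le g\}.
\]
\end{defin}

For a Kac--Moody group, $F(u)$ indexes the torus-fixed points over $u$ of the usual multiplication map from the twisted product of $X_g$ and $X_v$ to $X_w$.

Let $O_w(u)$ be the set of outer elements of $U_w(u)$. Since lower intervals in $W_J$ have regular Bruhat graphs, $U_w(u)$ has $\ell(\max(C\cap[e,w]))-\ell(u)$ other elements. Thus
\begin{equation}\label{eq:outer-defect}
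\delta_w(u)=|O_w(u)|-\ell(w)+\ell(\max(C\cap[e,w])).
\end{equation}
For a nonempty subset $Q\subseteq A_C$, define
\[
\delta_v(Q)=\Big|\bigcup_{\phi\in Q}O_v(\phi)\Big|-\ell(v)+\ell(\max A_C).
\]
This is weakly increasing in $Q$, and $\delta_v(\{\phi\})=\delta_v(\phi)$ by \eqref{eq:outer-defect} applied to $v$.

\begin{lemma}\label{lem:fibers}
Let $u\in C\cap[e,w]$.
\begin{enumerate}[label=(\roman*)]
\item We have $O_w(u)=\bigcup_{\phi\in F(u)}O_v(\phi)$ and $\delta_w(u)=\delta_v(F(u))-f(C)$.
\item If $t\in O_w(u)$, then $F(ut)=\{\phi t\mid \phi\in F(u),\ t\in O_v(\phi)\}$.
\item If $\phi\in F(u)$, then each element of $N_v(\phi)$ lies in $F(u')$ for some $u'\in N_w(u)$.
\item If $u\le y\le w$, then each element of $F(y)$ is weakly above an element of $F(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be outer with $ut>u$, let $g'\le g$, and put $\phi=g'^{-1}u$. By \eqref{eq:direction} we have $\phi<\phi t$. Hence $\phi t\le v$ if and only if $\phi\in F(u)$ and $t\in O_v(\phi)$. This proves (ii) and the first formula of (i). The second follows from \eqref{eq:outer-defect}.

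For (iii), write $u=g'\phi$ and let $t\in U_v(\phi)$ have positive root $\beta$. If $ut>u$, then $ut=g'\phi t\le w$ and $\phi t\in F(ut)$. Otherwise $\phi\beta$ is positive and $g'\phi\beta$ is negative. So $g'\tau<g'$ for $\tau=\phi t\phi^{-1}$, and $u=(g'\tau)(\phi t)$ shows that $\phi t\in F(u)$.

For (iv), if $\psi\in F(y)$ then $u\le y\le g*\psi$, so $u\in[e,g][e,\psi]$.
\end{proof}

Call a set $\{\phi,b\phi\}$ a \emph{$b$-pair}, and define \emph{$a$-pairs} likewise. Suppose that $bv>v$, and let $P$ be a $b$-pair meeting $A_C$. Lemma \ref{lem:fibers}(i) with $g=b$ gives, for both $\phi\in P$,
\begin{equation}\label{eq:one-letter}
\delta_v(P\cap A_C)=\delta_{bv}(\phi)+
\begin{cases}
1&\text{if $A_C$ is a union of $b$-pairs,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If instead $bv<v$, then $O_v(\phi)=O_v(b\phi)$ for all $\phi\le v$, by \eqref{eq:direction}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:rank-three}}\label{sec:proof}

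Until Section \ref{sub:main}, let $S=\{a,b,c\}$ with $m(a,c)=\infty$, and put $J=\{a,b\}$ and $K=\{b,c\}$. The implications (\ref{L:interval})$\Rightarrow$(\ref{L:neighbors})$\Rightarrow$(\ref{L:point}) are immediate. We prove the converses by induction on $\ell(w)$. If $w$ lies in $W_J$ or $W_K$, then $\delta_w$ is identically zero, so we assume that $w$ involves both $a$ and $c$.

\subsection{The block factorization}

No braid move involves both $a$ and $c$. Thus the first letter other than $b$ in a reduced word depends only on the element, and we call it the \emph{leading letter}. An element with leading letter $c$ has $J$-part $e$ or $b$.

We make the following definitions when $w$ has leading letter $a$. When it has leading letter $c$, all definitions and statements are to be read with $a,J$ and $c,K$ exchanged.

Let $w_J$ be the $J$-part of $w$, and let $g$ be the shorter of $w_J$ and $w_Jb$. Put $v=g^{-1}w$ and let $h$ be the $K$-part of $v$. This gives length-additive products
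\[
w=gv,\qquad v=hz.
\]
The reduced word of $g$ ends in $a$, and $v$ has leading letter $c$, so $c\le h$. Either $z=e$, or $a$ is the only left descent of $z$. Set
\[
p=m(a,b),\qquad k=\ell(g),\qquad
\epsilon=\begin{cases}0&\text{if }h=c,\\1&\text{otherwise.}\end{cases}
\]
Then $1\le k<p$, and $\epsilon=1$ exactly when $b\le h$. We use the notation of Section \ref{sub:fibers} for $w=gv$. If $z\ne e$, we also put
\[
v^\flat=b^\epsilon z,\qquad w^\flat=g*v^\flat,\qquad j=\ell(v)-\ell(v^\flat)\ge1.
\]
Note that $v^\flat<v$ and $w^\flat<w$.

\begin{defin}
A coset $C$ of $W_J$ is \emph{deep} if $z\ne e$ and $C$ meets $[e,z]$. Otherwise it is \emph{shallow}.
\end{defin}

When $z\neq e$, a coset meets $[e,z]$ if and only if it meets $[e,v^\flat]$. In the formulas below, a term containing $-p$ is $-\infty$ if $p=\infty$.

\begin{lemma}\label{lem:deep}
\leavevmode
\begin{enumerate}[label=(\roman*)]
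\item If $C$ is shallow, then $A_C$ lies in one $b$-pair and $f(C)=0$.
\item If $C$ is deep, then $A_C=C\cap[e,v^\flat]$. This set is a union of $a$-pairs if $\epsilon=0$ and of $b$-pairs if $\epsilon=1$, and
\begin{equation}\label{eq:f}
f(C)=\max\big(1-\epsilon,\ k+\ell(m_C)-p\big).
\end{equation}
\item If $z\neq e$, then an element $u\le w$ lies in a deep coset if and only if $u\le w^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\phi\le v$ and $\phi\not\le b^\epsilon z$. A reduced subword of $hz$ representing $\phi$ must use a letter $c$ of $h$. Hence $\phi$ has leading letter $c$, and its $J$-part is $e$ or $b$. If $z=e$, the elements below $b^\epsilon z$ also have $J$-part $e$ or $b$. So $m_C\in\{e,b\}$ for shallow $C$. Since $gb>g$, this proves (i).

Let $C$ be deep. Since $az<z$, we have $au_C\le z$, so $a\le m_C$. The previous paragraph then shows that $m_Cu_C\le v^\flat$, and therefore $A_C=C\cap[e,v^\flat]$. The element $v^\flat$ has left descent $a$ if $\epsilon=0$ and left descent $b$ if $\epsilon=1$. So $A_C$ is stable under that generator, which is then a left descent of $m_C$. As $g$ ends in $a$, we obtain
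\[
\ell(g*m_C)=\min\big(p,\ k+\ell(m_C)-1+\epsilon\big).
\]
This proves (ii). Part (iii) follows from (ii) and $[e,w^\flat]=[e,g][e,v^\flat]$.
\end{proof}

Let $\Gamma_C$ be the graph whose vertices are the $b$-pairs in $C$ and whose edges are the $a$-pairs in $C$, each edge joining the two vertices that it meets. It is a cycle of length $p$, or a two-way infinite path if $p=\infty$. If $1\le n<p$, then any $n$ edges of $\Gamma_C$ meet at least $n+1$ vertices, with equality only if they form a path.

For $u\le w$, let $r(u)$ be the number of $b$-pairs meeting $F(u)$.

\begin{lemma}\label{lem:count}
For $u\in C\cap[e,w]$ we have $r(u)\ge f(C)+1$. If $C$ is deep and $\epsilon=0$, then $F(u)$ is a union of $n$ edges of $\Gamma_C$, where $f(C)\le n<p$.
\end{lemma}

\begin{proof}
This is clear for shallow $C$, so let $C$ be deep. We have $F(u)=A_C\cap[e,g^{-1}]u$. The interval $[e,g^{-1}]$ has $2k$ elements and is stable under left multiplication by $a$. So $[e,g^{-1}]u$ is a union of $k<p$ edges, which meet at least $k+1$ vertices. The set $A_C$ has $2\ell(m_C)$ elements.

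If $\epsilon=1$, then $A_C$ is a union of $\ell(m_C)$ vertices. Hence
\[
r(u)\ge\max\big(1,\ k+1+\ell(m_C)-p\big)=f(C)+1.
\]
If $\epsilon=0$, then $A_C$ is a union of $\ell(m_C)$ edges. Hence $F(u)$ is a union of $n\le k$ edges, with $n\ge\max(1,k+\ell(m_C)-p)=f(C)$. It follows that $r(u)\ge n+1\ge f(C)+1$.
\end{proof}

\subsection{Comparison of defects}

Suppose that $z\ne e$. An \emph{exit} of $\phi\le v^\flat$ is an element of $U_v(\phi)\setminus U_{v^\flat}(\phi)$. By the definition of the defect,
\begin{equation}\label{eq:exits}
\#\{\text{exits of }\phi\}=j+\delta_v(\phi)-\delta_{v^\flat}(\phi).
\end{equation}
Let $C$ be the coset of $\phi$. By Lemma \ref{lem:deep}, the exits of $\phi$ are the $t\in O_v(\phi)$ for which $Ct$ is shallow. For such $t$, the set $A_{Ct}$ lies in one $b$-pair. Therefore
\begin{equation}\label{eq:private}
\text{if $\psi\in A_C$ and $O_v(\psi)$ contains an exit of $\phi$, then $\psi\in\{\phi,b\phi\}$.}
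\end{equation}
For $u\le w^\flat$, let $\nu(u)$ be the number of reflections which are exits of some element of $F(u)$. By Lemmas \ref{lem:fibers}(i) and \ref{lem:deep}(iii), these reflections make up $U_w(u)\setminus U_{w^\flat}(u)$. Thus
\begin{equation}\label{eq:nu}
\delta_w(u)-\delta_{w^\flat}(u)=\nu(u)-\big(\ell(w)-\ell(w^\flat)\big).
\end{equation}

\begin{prop}\label{prop:comparison}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $z\ne e$, then every $\phi\le v^\flat$ has at least $j$ exits.
\item If $u\in C\cap[e,w]$ and $P$ is a $b$-pair meeting $F(u)$, then
\[
\delta_w(u)\ \ge\ \delta_v(P\cap F(u))+r(u)-1-f(C)\ \ge\ \delta_v(P\cap F(u)).
\]
In particular, $\delta_w(u)\ge\delta_v(\phi)$ for all $\phi\in F(u)$.
\item If $z\ne e$ and $u\le w^\flat$, then $\nu(u)\ge j\,r(u)$ and $\delta_w(u)\ge\delta_{w^\flat}(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on $\ell(w)$, treating both leading letters together.

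(i) By \eqref{eq:exits} we must show that $\delta_v(\phi)\ge\delta_{v^\flat}(\phi)$. Since $z\ne e$, the element $v$ involves both $a$ and $c$. Its own factorization is $v=g'v'$, where $g'$ is the shorter of $h$ and $hb$. By induction, (ii) holds for this factorization. Write $F'$ for its fibers; in this part of the proof all cosets are cosets of $W_K$.

If $h=c$ or $hb<h$, then $v'=v^\flat$. We have $\phi\in F'(\phi)$, and (ii) gives the required inequality. Otherwise $g'=h\ge b$, $v'=z$ and $v^\flat=bz$. Let $P=\{\phi,b\phi\}$. Then $P\cap[e,z]$ is nonempty, and it lies in $F'(\phi)$ because $e,b\le g'$. Applying (ii) and then \eqref{eq:one-letter},
\[
\delta_v(\phi)\ge\delta_z(P\cap[e,z])\ge\delta_{bz}(\phi).
\]

(ii) If $C$ is shallow, then $F(u)\subseteq P$, $r(u)=1$ and $f(C)=0$, so the claim is Lemma \ref{lem:fibers}(i). This covers the case $z=e$.

Let $C$ be deep. For each of the $r(u)-1$ other $b$-pairs meeting $F(u)$, choose an element of $F(u)$ in that pair and, by (i), an exit of that element. By \eqref{eq:private} these exits are distinct, and none lies in $O_v(\psi)$ for $\psi\in P\cap F(u)$. Hence
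\[
\delta_v(F(u))\ge\delta_v(P\cap F(u))+r(u)-1.
\]
The two inequalities now follow from Lemmas \ref{lem:fibers}(i) and \ref{lem:count}.

(iii) The bound $\nu(u)\ge j\,r(u)$ follows from (i) and \eqref{eq:private}. Let $C=W_Ju$ and $D=W_Jv^\flat$. Then $\max A_D=v^\flat$, so
\[
\ell(w)-\ell(w^\flat)=j+k+\ell(v^\flat)-\ell(g*v^\flat)=j+f(D).
\]
Since $C$ meets $[e,v^\flat]$, we have $u_C\le u_D$. So $m_Du_C\le m_Du_D=v^\flat$, which gives $m_D\le m_C$. By \eqref{eq:f}, $f(D)\le f(C)$. Lemma \ref{lem:count} now yields
\[
\nu(u)\ge j\,(f(D)+1)\ge j+f(D),
\]
and \eqref{eq:nu} completes the proof.
\end{proof}

By Deodhar's inequality, Lemma \ref{lem:count} and Proposition \ref{prop:comparison}(ii), every $u\in C\cap[e,w]$ satisfies
\begin{equation}\label{eq:tight}
\delta_w(u)=0\quad\Longrightarrow\quad r(u)=f(C)+1.
\end{equation}

\subsection{Passing to upper neighbors}

Once the shorter elements $v$ and $w^\flat$ are under control, only one configuration can stop defect zero from spreading upward.

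\begin{defin}
An element $u\le w$ is \emph{doubled} if $bv>v$ and $F(u)$ contains a $b$-pair.
\end{defin}

\begin{lemma}\label{lem:spread}
Let $y\le w$ satisfy $\delta_w(y)=0$, and assume that:
\begin{itemize}
\item $y$ is not doubled;
\item $\delta_v$ vanishes on $[\phi,v]$ for every $\phi\in F(y)$;
\item if the coset of $y$ is deep, then $\delta_{w^\flat}$ vanishes on $[y,w^\flat]$.
\end{itemize}
Then $\delta_w$ vanishes on $N_w(y)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:outer-suffice}, it is enough to show that $\delta_w(y')=0$ for $y'=yt$ with $t\in O_w(y)$. By Lemma \ref{lem:fibers}(ii), the element $y'$ is not doubled, $r(y')\le r(y)$, and $\delta_v$ vanishes on $F(y')$.

Let $P$ be a $b$-pair meeting $F(y')$. Either $P\cap F(y')$ has one element or $bv<v$. In both cases the set $O_v(\psi)$ is the same for all $\psi\in P\cap F(y')$.

If the coset of $y'$ is shallow, then $F(y')$ lies in one $b$-pair, and so $\delta_w(y')=\delta_v(F(y'))=0$.

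If it is deep, then $y\le y'\le w^\flat$. By \eqref{eq:exits} and Deodhar's inequality for $v^\flat$, each $\psi\in F(y')$ has at most $j$ exits. Elements of $F(y')$ in the same $b$-pair have the same exits. With Proposition \ref{prop:comparison}(iii), this gives
\[
\nu(y')\le j\,r(y')\le j\,r(y)\le\nu(y).
\]
Since $\delta_{w^\flat}(y)=\delta_{w^\flat}(y')=0$, equation \eqref{eq:nu} shows that $\delta_w(y')\le\delta_w(y)=0$.
\end{proof}

We next show that a doubled element is detected by the defect of one of its neighbors.

\begin{lemma}\label{lem:doubled}
Suppose that $u\in C\cap[e,w]$ is doubled and $\delta_w(u)=0$. Then:
\begin{enumerate}[label=(\roman*)]
\item $C$ is deep, $\epsilon=0$, $f(C)\ge2$ and $4\le p<\infty$;
\item every $u'\in C\cap[e,w]$ with $\delta_w(u')=0$ is doubled;
\item $\delta_w(ut)>0$ for some $t\in U_w(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\{\phi,b\phi\}\subseteq F(u)$. Proposition \ref{prop:comparison}(ii) gives $\delta_v(P)\le0$. By \eqref{eq:one-letter} and Deodhar's inequality for $bv$, we get $\delta_v(P)=0$, and $A_C$ is not a union of $b$-pairs.

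(i) Since $A_C\supseteq P$, Lemma \ref{lem:deep} shows that $C$ is deep and $\epsilon=0$. Also $A_C\ne C$, so $\ell(m_C)<p$. By Lemma \ref{lem:count}, $F(u)$ is a union of fewer than $p$ edges of $\Gamma_C$, and it contains both edges at the vertex $P$. Hence $r(u)\ge3$, and $f(C)\ge2$ by \eqref{eq:tight}. Now \eqref{eq:f} forces $p$ to be finite, with
\[
2\le k+\ell(m_C)-p\le p-2.
\]

(ii) The fiber $F(u')$ is a union of $n$ edges with $f(C)\le n<p$. By \eqref{eq:tight} these edges meet only $f(C)+1$ vertices. They therefore form a path with $f(C)\ge2$ edges. An interior vertex of this path is a $b$-pair contained in $F(u')$.

(iii) Since $\delta_v(P)=0$ and $\delta_v(\phi),\delta_v(b\phi)\ge0$, we have $O_v(\phi)=O_v(b\phi)$. Let $t$ be an exit of $\phi$, which exists by Proposition \ref{prop:comparison}(i). By Lemma \ref{lem:fibers}, $t\in O_w(u)$ and $Pt\subseteq F(ut)$. So $ut$ is doubled and lies in a shallow coset. By (i), its defect is not zero.
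\end{proof}

\subsection{Proof of Theorem \ref{thm:rank-three}}

\begin{proof}[Proof of (\ref{L:neighbors})$\Rightarrow$(\ref{L:interval})]
Suppose that $\delta_w$ vanishes on $N_w(x)$. We show that it vanishes on $N_w(y)$ for every $y\in N_w(x)$. Repeating this along saturated chains from $x$ then gives (\ref{L:interval}). It suffices to check the three assumptions of Lemma \ref{lem:spread} for $y$.

By Lemma \ref{lem:doubled}(iii), $x$ is not doubled. If $y\in W_Jx$, then $y$ is not doubled by Lemma \ref{lem:doubled}(ii). If $y\notin W_Jx$, then $y$ is not doubled by Lemma \ref{lem:fibers}(ii).

Let $\phi\in F(x)$. By Lemma \ref{lem:fibers}(iii) and Proposition \ref{prop:comparison}(ii), $\delta_v$ vanishes on $N_v(\phi)$. Since $\ell(v)<\ell(w)$, it vanishes on $[\phi,v]$ by induction. Lemma \ref{lem:fibers}(iv) gives the same conclusion for each $\phi\in F(y)$.

Finally, suppose that the coset of $y$ is deep, so that $x\le y\le w^\flat$. By Proposition \ref{prop:comparison}(iii), $\delta_{w^\flat}$ vanishes on $N_{w^\flat}(x)\subseteq N_w(x)$. Since $\ell(w^\flat)<\ell(w)$, it vanishes on $[x,w^\flat]\supseteq[y,w^\flat]$ by induction.
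\end{proof}

\begin{proof}[Proof of (\ref{L:point})$\Rightarrow$(\ref{L:interval})]
Suppose that all labels lie in $\{2,3,\infty\}$ and that $\delta_w(x)=0$. By Lemma \ref{lem:doubled}(i), $x$ is not doubled. Proposition \ref{prop:comparison} gives $\delta_v(\phi)=0$ for all $\phi\in F(x)$, and also $\delta_{w^\flat}(x)=0$ if the coset of $x$ is deep. By induction, the assumptions of Lemma \ref{lem:spread} hold for $y=x$. So (\ref{L:neighbors}) holds, and hence so does (\ref{L:interval}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}

We now let $(W,S)$ be as in Theorem \ref{thm:main}. It remains to identify its reflection subgroups of rank three.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:CP} and \ref{thm:GG}, it suffices to prove the Lookup Conjecture in each reflection subgroup $H\le W$ of rank three. If $H$ has a label $\infty$, this is Theorem \ref{thm:rank-three}. If $H$ is finite, then it is a finite Weyl group and Theorem \ref{thm:GG} applies. So assume that $H$ is infinite and has finite labels. In particular, $H$ is irreducible.

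If $m(s,s')=\infty$ for some $s,s'\in S$, then $W$ is the free product of $W_{S\setminus\{s\}}$ and $W_{S\setminus\{s'\}}$ amalgamated over $W_{S\setminus\{s,s'\}}$. The three generators of $H$ and their pairwise products have finite order, so each fixes a vertex of the Bass--Serre tree. By \cite[I.6.5, Corollary 2]{Serre}, the group $H$ then fixes a vertex, and so is conjugate into one of the two factors.

Repeating this, we conjugate $H$ into a standard parabolic subgroup $W_I$ with no label $\infty$. Each reflection of $W_I$ lies in one irreducible factor, and $H$ is irreducible, so we may take $W_I$ to be irreducible. As $W_I$ is infinite, it is simply laced by hypothesis.

In the geometric representation of $W_I$, any two unit roots $\alpha,\beta$ satisfy $2(\alpha,\beta)\in\mathbb Z$. Hence a product of two distinct reflections has order $2$, $3$ or $\infty$, and the labels of $H$ lie in $\{2,3\}$. The only infinite Coxeter group of rank three with such labels is $\widetilde A_2$, where the conjecture holds by \cite{BG-affine}.

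For the last assertion, a symmetric generalized Cartan matrix $(a_{ij})$ has $a_{ij}a_{ji}\in\{0,1\}$ or $a_{ij}a_{ji}\ge4$ for $i\ne j$. So all labels of $W$ lie in $\{2,3,\infty\}$, and the hypothesis is satisfied. Every right-angled Coxeter group arises from such a matrix, with off-diagonal entries in $\{0,-2\}$.
\end{proof}

\section{Discussion of the remaining types}\label{sec:discussion}

The two examples below show that the restriction on the labels in (\ref{L:point}) cannot be dropped, and that Proposition \ref{prop:comparison} depends on the label $\infty$.

\begin{itemize}
\item Let $m(a,b)=4$, $m(b,c)=2$ and $m(a,c)=\infty$, and take $w=abacaba$. Here $g=z=aba$ and $h=c$. For $u\in W_J$, Lemma \ref{lem:fibers}(i) gives $\delta_w(u)=r(u)-3$. We have
\[
F(aba)=\{e,a,ba,aba\},\qquad F(abab)=\{b,ab,ba,aba\}.
\]
So $\delta_w(aba)=0$ and $\delta_w(abab)=1$, and (\ref{L:point}) does not imply (\ref{L:interval}).

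\item In type $\widetilde A_2$, take $v=cbacb$ and $w=av$. The reflections below $v$, and also those below $w$, are the six reflections of length at most three. Thus $\delta_w(e)=0$ and $\delta_v(e)=1$, although $e\in F(e)$. Deleting the first block can therefore increase the defect.
\end{itemize}

A reflection subgroup of a Kac--Moody Weyl group has labels in $\{2,3,4,6,\infty\}$. By Theorems \ref{thm:GG} and \ref{thm:rank-three}, the Lookup Conjecture for all Kac--Moody groups is now equivalent to the conjecture for thirteen groups of rank three. Two are the affine groups $\widetilde C_2$ and $\widetilde G_2$. The other eleven are the cocompact hyperbolic triangle groups with labels
\begin{gather*}
(2,4,6),\ (2,6,6),\ (3,3,4),\ (3,3,6),\ (3,4,4),\ (3,4,6),\\
(3,6,6),\ (4,4,4),\ (4,4,6),\ (4,6,6),\ (6,6,6).
\end{gather*}

\begin{quest}
Does the Lookup Conjecture hold in these thirteen groups?
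\end{quest}

\end{document}
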